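\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\etal}{\emph{et al}.}

\begin{document}
\title{The field-induced soliton lattice of a spin-Peierls system beyond the Gaussian approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The soliton lattice in the high-field phase of CuGeO$_3$ is usually described by elliptic functions, derived by treating the spin fluctuations as Gaussian. We remove this approximation from the continuum chain mean-field theory at critical frustration, in three regimes. Near the N\'eel instability, the structural and staggered harmonics of wavevector $q_n$ acquire a common factor $1-\frac34\ell^2q_n^2$. Here $\ell^2=(0.258\pm0.002)(v_s/M)^2$, and $M$ is the single-chain gap. This gives closed expressions for the critical field, the incommensurability, and the unequal structural and magnetic widths. Without interchain exchange, the structural width of an isolated soliton, read from its tail, lies between 1.273 and 1.285 times the magnetic length $v_s/M$. In high fields the third harmonic falls as $H^{-3}\ln H$ instead of $H^{-2}$.
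\end{abstract}
\maketitle

Antiferromagnetic spin-$\frac12$ chains lower their energy by dimerizing when they are coupled to a soft lattice \cite{cross79a}. The resulting spin-Peierls state is a gapped singlet, and it can be magnetized only by reversing the dimer pattern at certain points. Each reversal is a soliton carrying spin $\frac12$. Above a critical field $H_{\rm c}$ the solitons form an array of period $L$, which is seen in diffraction as satellites at multiples of $\delta k_{\rm SP}=c/L$, with $c$ the spin spacing. The satellites measure three profiles: the distortion, the staggered magnetization and the uniform magnetization.

In the standard field theory these profiles are the Jacobi functions sn, cn and dn, with a single width $\Gamma$ \cite{nakano80,buzdin83}. Interchain exchange only rescales $\Gamma$ \cite{zang97}. The derivation takes the quantum fluctuations of the spins to be Gaussian and spatially uniform. Density matrix renormalization group (DMRG) calculations instead give a structural width $\Gamma_{\rm d}$ larger than the magnetic width $\Gamma_{\rm m}$ \cite{uhrig99}. Uhrig traced the difference to the spatial variation of the fluctuations. By solving the Gaussian equations numerically for one soliton, he obtained $\Gamma_{\rm d}/\Gamma_{\rm m}=1.24$ \cite{uhrig99b}. This is the most complete continuum treatment known to us. Its accuracy is uncontrolled, because the Heisenberg chain is far from the semiclassical limit.

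In this letter we calculate the soliton lattice from the exact response functions of the chain. These have previously been used for the excitations of the commensurate phases \cite{essler97}.

The experimental reference is CuGeO$_3$, with $H_{\rm c}\approx12.5$ T. R\o{}nnow \etal\ \cite{ronnow00} observed its magnetic soliton lattice by neutron scattering at $(\frac12,1,\frac12\pm\delta k_{\rm SP})$. They extracted $\Gamma_{\rm m}$ from the ratio of the third and first harmonics. It falls from $11.5c$ to $9c$ just above $H_{\rm c}$ and then rises slowly. The same analysis of X-ray data \cite{kiryukhin96} gave $\Gamma_{\rm d}=15.1c$ to $12.9c$. We calculate the widths defined by this procedure, and return to the data at the end.

We use the model of Ref.~\cite{zang97} at the critical frustration $J'/J\approx0.241$, where the marginal backscattering term vanishes. The lattice and the interchain exchange enter as static mean fields. All chains carry the same pattern, up to signs fixed by the satellite wavevector, and the moments lie along the field. With $\hbar=v_s=1$, $h=g\mu_BH$ and $\beta^2=2\pi$,
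\begin{equation}
\begin{split}
\mathcal H=\int dx\Big[&\tfrac12(\Pi^2+\phi'^2)-h\phi'/\beta\\
&-a(x)\cos\beta\phi-b(x)\sin\beta\phi\Big].
\end{split}\label{H}
\end{equation}
The distortion is proportional to $D=\langle\cos\beta\phi\rangle$ and the staggered moment to $N=\langle\sin\beta\phi\rangle$. The uniform magnetization is $m=\theta'/2\pi$, where $\theta=\beta\langle\phi\rangle$. The total energy $F$ is the ground state energy of (\ref{H}) plus $\int[a^2+b^2/(1-\epsilon)]/2G$, and is stationary when
\begin{equation}
a=GD,\qquad b=(1-\epsilon)GN .\label{sc}
\end{equation}
Here $G$ is the spin-lattice coupling and $(1-\epsilon)G$ is the interchain exchange at the satellite wavevector. The purely one-dimensional model has $\epsilon=1$, and N\'eel order sets in at $\epsilon=0$. The operator equation of motion gives $\theta''=2\pi(aN-bD)$. At every field the three profiles are therefore related by
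\begin{equation}
m'=\epsilon G\,DN .\label{ward}
\end{equation}

In zero field $a=\mu$, $b=0$ and $D=\rho=\mu/G$, so (\ref{H}) is the sine-Gordon model. Let $\chi_{\rm c}$ and $\chi_{\rm s}$ be its static susceptibilities for $\cos\beta\phi$ and $\sin\beta\phi$ at wavevector $Q$. We write $y=Q^2$, $C(y)=G\chi_{\rm c}$ and $S(y)=G\chi_{\rm s}$. The following published results are our inputs.

(i) The particles are a triplet of mass $M$ and a singlet of mass $\sqrt3M$. Both $C$ and $S$ have positive spectral representations, with one pole and a continuum starting at $2M$ \cite{essler97}.

(ii) The energy density is $e=-M^2/4\sqrt3$. With the normalization $\langle e^{i\beta\phi(r)}e^{-i\beta\phi(0)}\rangle\to1/r$ at short distances \cite{zam95},
\[
\mu=\frac{2\Gamma(\frac14)}{\pi\Gamma(\frac34)}\Big[\frac{\sqrt\pi\,\Gamma(\frac23)M}{2\Gamma(\frac16)}\Big]^{3/2}=0.18855\,M^{3/2}.
\]
Hence $e\propto\mu^{4/3}$, $\mu\rho=M^2/3\sqrt3$ and $C(0)=\frac13$.

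(iii) The squared one-particle form factor of $\sin\beta\phi$ is $3\zeta\rho^2$ \cite{luk97}. That of $\cos\beta\phi$ is smaller by a factor $\zeta^2$ \cite{essler97}, where
\[
\zeta=\exp\Big(-\frac1\pi\int_0^{\pi/3}\frac{t\,dt}{\sin t}\Big)=0.700934 .
\]
A squared form factor $\mathcal F^2$ adds $2\mathcal F^2/(\text{mass}^2+y)$ to $\chi$, so the pole terms are
\begin{equation}
S_{\rm pole}=\frac{2\zeta M^2/\sqrt3}{M^2+y},\quad
C_{\rm pole}=\frac{2\zeta^3M^2/\sqrt3}{3M^2+y}.\label{poles}
\end{equation}

(iv) The $c$-theorem \cite{cardy88}, for a perturbation of dimension $\frac12$ that removes unit central charge, reads
\[
1=3\pi(\tfrac32)^2\mu^2\int d^2r\,r^2\langle\cos\beta\phi(r)\cos\beta\phi(0)\rangle_{\rm conn}.
\]
The integral equals $-4\,d\chi_{\rm c}/dy$ at $y=0$. Thus $C'(0)=-\sqrt3/9\pi M^2$.

We also need the susceptibility $X(y)=\int d\sigma(s)/(s+y)$ of $\phi$ itself. Let $Y$ be the mixed susceptibility of $\phi$ and $\sin\beta\phi$. Linearizing the equation of motion in sources for these two operators gives $yX+\beta\mu Y=1$ and $yY+\beta\mu\chi_{\rm s}=\beta\rho$. Therefore
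\begin{equation}
S=1-\frac{y}{\Omega^2}+\frac{y^2X(y)}{\Omega^2},\quad
\Omega^2=2\pi\mu\rho=\frac{2\pi M^2}{3\sqrt3}.\label{S}
\end{equation}
Since $S(\infty)=0$, we have $\int d\sigma=1$ and $\int s\,d\sigma=\Omega^2$. By (\ref{poles}) the pole of $X$ has weight $4\pi\zeta/9=0.97869$. The continuum then has weight $0.02131$ and first moment $0.23051M^2$. Its contribution to $M^2X(0)$ is at least $0.02131^2/0.23051$, by the Schwarz inequality. It is at most $0.02131/4$, since $s\ge4M^2$. So $B\equiv\Omega^2X(0)$ lies between 1.1858 and 1.1899. The length that will control the quantum corrections is
\begin{equation}
\ell^2\equiv\frac{\frac32-B}{\Omega^2},\qquad 0.256<\ell^2M^2<0.260 .\label{ell}
\end{equation}

The magnon gap $\Delta$ at the satellite wavevector solves $(1-\epsilon)S(-\Delta^2)=1$. It equals $M$ at $\epsilon=1$. For small $\delta=\epsilon/(1-\epsilon)$, Eq.~(\ref{S}) gives $\Delta^2=\Omega^2\delta(1-B\delta+\dots)$.

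We first solve the soliton lattice for $\Delta,h\ll M$, with $h/\Delta$ arbitrary. The solitons are then wide compared with the correlation length of a chain, so a gradient expansion is controlled. A similar expansion is known for the large-$N$ Gross--Neveu model near its chiral limit \cite{thies}. Put $a+ib=\mu re^{i\psi}$ and $\beta\phi=\beta\tilde\phi+\psi$. Then (\ref{H}) becomes a sine-Gordon model with coupling $\mu r(x)$, plus the terms
\[
(\psi'^2-2h\psi')/4\pi+(\psi'-h)\tilde\phi'/\beta .
\]
The constant part of $\psi'-h$ is smaller than the gap and has no effect. The rest acts as a source $\psi''/\beta$ for $\tilde\phi$. With $X=X(0)$, it gives $\theta=\psi+X\psi''$ and
\begin{equation}
\begin{split}
4\pi F=\int dx\Big\{&\psi'^2-2h\psi'-X\psi''^2\\
&+\Omega^2\big[r^2(1+\delta\sin^2\psi)-\tfrac32r^{4/3}\big]\Big\}.
\end{split}\label{F}
\end{equation}
Terms odd in $\psi''$ are excluded by the symmetry $\tilde\phi\to-\tilde\phi$. The first omitted terms are $r'^2$, $\psi'''^2$ and $(r-1)\psi''^2$. Both $r-1$ and $\psi''/M^2$ are $O(\epsilon)$, so these change the profiles at relative order $(\Delta^2+h^2)^2/M^4$. We neglect this order in Eqs.~(\ref{Feff})--(\ref{widths}).

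Minimizing over $r$ gives $r=(1+\delta\sin^2\psi)^{-3/2}$. Up to a constant, it leaves the potential $V=\Omega^2(\delta\sin^2\psi-\frac32\delta^2\sin^4\psi)$. Substituting $\psi=\theta-X\theta''$ and integrating by parts, the integrand of (\ref{F}) becomes
\[
\theta'^2-2h\theta'+V-\tfrac14XV_\theta^2+X(\theta''-\tfrac12V_\theta)^2 ,
\]
where $V_\theta=dV/d\theta$. The last bracket vanishes by the lowest-order equation of motion, so its square can be dropped. With $\eta=\ell^2\Delta^2$, this leaves
\begin{equation}
4\pi F=\int dx\big[\theta'^2-2h\theta'+\Delta^2\sin^2\theta\,(1-\eta\sin^2\theta)\big].\label{Feff}
\end{equation}
By (\ref{sc}), $D=\rho r\cos\psi$ and $N=\rho(1+\delta)r\sin\psi$. Inserting $\psi=\theta-B\delta\sin\theta\cos\theta$ gives
\begin{equation}
\begin{split}
D&=\rho\cos\theta\,(1-\eta\sin^2\theta),\\
N&=\rho[1-(B-1)\delta]\sin\theta\,(1-\eta\sin^2\theta).
\end{split}\label{DN}
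\end{equation}
These expressions and the equation of motion of (\ref{Feff}) satisfy the exact identity (\ref{ward}) to this order.

The first integral of (\ref{Feff}) is $\theta'^2=\text{const}+\Delta^2\sin^2\theta(1-\eta\sin^2\theta)$. The substitution $\theta=\vartheta+\frac\eta2\sin\vartheta\cos\vartheta$ cancels the quartic term and gives
\[
\vartheta'^2=\gamma^2\Big(\frac{k'^2}{k^2}+\sin^2\vartheta\Big),\quad
\gamma=\Delta\Big(1+\eta\frac{k'^2}{k^2}\Big).
\]
The modulus $k$ replaces the integration constant, and $k'^2=1-k^2$. Hence $\sin\vartheta=\cn$ and $\cos\vartheta=-\sn$, with argument $\gamma x/k$. It follows that
\begin{gather*}
D\propto\sn\,(1-\tfrac32\eta\cn^2),\qquad N\propto\cn\,(1-\tfrac32\eta\cn^2),\\
m=\frac{\gamma}{2\pi k}\dn\,[1+\tfrac\eta2(1-2\cn^2)] .
\end{gather*}
The cubic terms can be traded for second derivatives. With a dot denoting the derivative with respect to the argument,
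\begin{gather*}
\ddot{\sn}=-k'^2\sn-2k^2\sn\cn^2,\quad
\ddot{\dn}=k^2\dn\,(1-2\cn^2),\\
\ddot{\cn}=(2k^2-1)\cn-2k^2\cn^3 .
\end{gather*}
We arrive at our first result:
\begin{equation}
\begin{split}
D&\propto(1+\tfrac34\ell^2\partial_x^2)\sn(\gamma x/k,k),\\
N&\propto(1+\tfrac34\ell^2\partial_x^2)\cn(\gamma x/k,k),\\
m&=\frac{\gamma}{2\pi k}(1+\tfrac12\ell^2\partial_x^2)\dn(\gamma x/k,k).
\end{split}\label{profile}
\end{equation}
Every satellite amplitude is thus its elliptic value times a form factor. At $q_n=nq$, with $q=2\pi/L$, the factor is $1-\frac34\ell^2q_n^2$ for the odd harmonics and $1-\frac12\ell^2q_n^2$ for the even ones.

The incommensurability is $\delta k_{\rm SP}=c\gamma/4kK$, where $K$ and $E$ denote the complete elliptic integrals. Minimizing $F/L$ over the integration constant gives $\int_0^\pi\theta'd\theta=\pi h$. The left side equals $\int_0^\pi\vartheta'(1+\eta\cos2\vartheta)\,d\vartheta$, so
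\begin{equation}
h=\frac{2\Delta}{\pi k}\Big\{E+\frac{\eta}{3k^2}\big[(1-2k^2)E+2k'^2K\big]\Big\}.\label{h}
\end{equation}
This fixes $k$, and hence $\delta k_{\rm SP}$, at each field. The limit $k\to1$ gives
\begin{equation}
g\mu_BH_{\rm c}=\frac{2\Delta}{\pi}\Big(1-\frac\eta3\Big).\label{hc}
\end{equation}

Suppose now that the profiles (\ref{profile}) are analysed as in Ref.~\cite{ronnow00}. Let $\kappa=e^{-\pi K(k')/K(k)}$ be the nome. The amplitude ratio of the third and first harmonics is
\begin{equation}
R_{\rm m,d}=\frac{\kappa}{1\mp\kappa+\kappa^2}\,(1-6\ell^2q^2),\label{R}
\end{equation}
with the upper sign for $N$ and the lower for $D$. A fit to pure Jacobi functions absorbs the last factor into a shift
\[
\delta\ln\kappa=-6\ell^2q^2\,\frac{1\mp\kappa+\kappa^2}{1-\kappa^2}.
\]
The fitted width is $L/4kK$, evaluated at the shifted nome. Using $d\ln(kK)/d\ln\kappa=2EK/\pi^2$ and $q=\pi\gamma/2kK$, and restoring $v_s$, we find
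\begin{equation}
\begin{split}
\Gamma_{\rm m,d}&=\frac{v_s}{\Delta}\,(1+\eta f_{\rm m,d}),\qquad \eta\approx0.258\,\frac{\Delta^2}{M^2},\\
f_{\rm m,d}&=\frac1{k^2}\Big[\frac{3E}{K}\,\frac{1\mp\kappa+\kappa^2}{1-\kappa^2}-k'^2\Big].
\end{split}\label{widths}
\end{equation}
The structural width is the larger one at every field, since $f_{\rm d}-f_{\rm m}=6E\kappa/[k^2K(1-\kappa^2)]>0$. Both widths grow with field (Table~\ref{tab}). Their ratio tends to one as interchain exchange lowers $\Delta$. Both trends have been seen numerically \cite{uhrig99,uhrig99b}.

\begin{table}
\caption{The coefficients in Eq.~(\ref{widths}). The reduced field is given to lowest order, $H/H_{\rm c}=E/k$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{c|ccccc}
$k^2$ & 1 & 0.99 & 0.9 & 0.7 & 0.5\\
$H/H_{\rm c}$ & 1 & 1.02 & 1.16 & 1.48 & 1.91\\\hline
$f_{\rm m}$ & $3/\pi^2$ & 0.71 & 1.17 & 1.97 & 3.20\\
$f_{\rm d}$ & $9/\pi^2$ & 1.18 & 1.58 & 2.36 & 3.58
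\end{tabular}
\end{ruledtabular}
\end{table}

At $\epsilon=1$ the gradient expansion has no small parameter, but the tails of an isolated soliton can still be found. Matching them to $\tanh(x/\Gamma_{\rm d})$ and ${\rm sech}(x/\Gamma_{\rm m})$ defines tail widths through $\rho-D\sim e^{-2x/\Gamma_{\rm d}^\infty}$ and $N\sim e^{-x/\Gamma_{\rm m}^\infty}$. We treat $x$ as imaginary time. The core then prepares a state of zero momentum, which evolves with the sine-Gordon Hamiltonian plus a perturbation that vanishes at large $x$.

Since $b=0$, the staggered moment does not act back on the chain. Its decay is set by the lightest odd state, so $\Gamma_{\rm m}^\infty=1/M$. (An accidental zero of its amplitude could only shorten this length.)

The distortion does act back. Choose $x_0$ far out in the tail, and let $d=1-D/\rho$ for $x>x_0$ and $d=0$ otherwise. Expanding in $d$, the condition (\ref{sc}) becomes
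\[
d=C*d+f ,
\]
where $C*$ is convolution with the Fourier transform of $C(Q^2)$. At large $x$, the remainder $f$ consists of a multiple of $e^{-\sqrt3Mx}$ from the singlet, terms $O(e^{-2Mx})$ from the continuum, and terms of second order in $d$. For $x<x_0$ it equals $-C*d$ and decays to the left. The kernel is positive, decays exponentially and has integral $\frac13<1$, so $d$ decays exponentially. Its transform $\hat d(p)=\int e^{px}d(x)\,dx$ obeys
\begin{equation}
\hat d(p)=\frac{\hat f(p)}{1-C(-p^2)} .\label{lap}
\end{equation}

By spectral positivity, $C(-p^2)$ is real only for real $p^2$. It is at most $\frac13$ for $p^2\le0$, and rises monotonically to infinity as $p^2\to3M^2$. The denominator therefore has exactly one zero $p_{\rm d}$ with $0<{\rm Re}\,p<\sqrt3M$. The second-order terms decay twice as fast as $d$, and we show below that $2p_{\rm d}>\sqrt3M$. Repeated use of (\ref{lap}) thus continues $\hat d$ to slightly beyond $\sqrt3M$. At that point the pole of $\hat f$ cancels against the pole of $C$. So either $d\sim e^{-p_{\rm d}x}$, or $d$ decays faster than $e^{-\sqrt3Mx}$.

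The second possibility is excluded by a Ginibre inequality \cite{ginibre70}. If $|a|\le\tilde a$ everywhere, then
\[
|\langle\cos\beta\phi\rangle_a|\le\langle\cos\beta\phi\rangle_{\tilde a}.
\]
(We may set $h=0$ here, since the field only selects one state of the soliton doublet.) To prove it, take two copies of the Euclidean field with couplings $\tilde a$ and $a$, and write $\beta\phi_{1,2}=\xi_+\mp\xi_-$. In the free measure the fields $\xi_\pm$ are independent and identically distributed. The interaction is
\[
(\tilde a+a)\cos\xi_+\cos\xi_-+(\tilde a-a)\sin\xi_+\sin\xi_- .
\]
The observables $\cos\beta\phi_1\pm\cos\beta\phi_2$ are twice the same two products. Every term in the expansion of their averages is therefore a square with a non-negative coefficient.

Taking $\tilde a=a_*\equiv\sup|a|$ in this inequality and using (\ref{sc}) gives $a_*\le\mu(a_*/\mu)^{1/3}$, so $|a|\le\mu$. We may then take $\tilde a=\mu$ except on a short interval around the zero of $a$, where it is slightly reduced. By (\ref{poles}), this weak defect has a tail $e^{-\sqrt3Mx}$ with nonzero amplitude, and that tail bounds $d$ from below. Hence $\Gamma_{\rm d}^\infty=2/p_{\rm d}$.

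The equation $C(-p_{\rm d}^2)=1$ is also the condition for the amplitude mode of coupled chains. In that setting it has been solved with a truncated spectrum \cite{schulz96,essler97}. Here the sum rules bound the whole continuum. Set $M=1$ and write
\[
C(-p^2)=\frac{0.39765}{3-p^2}+\int\frac{dw(t)}{1-tp^2},\quad 0<t\le\tfrac14 .
\]
Inputs (ii) and (iv) fix the moments $W_0=\int dw=0.20078$ and $W_1=\int t\,dw=0.017075$. Jensen's inequality and the bound $t\le\frac14$ give
\[
\frac{W_0}{1-p^2W_1/W_0}\le\int\frac{dw}{1-tp^2}\le W_0+\frac{W_1p^2}{1-p^2/4}.
\]
Thus $C\le0.999$ at $p^2=2.426$, and $C\ge1.001$ at $p^2=2.468$. This gives our second result:
\begin{equation}
1.273<\Gamma_{\rm d}^\infty M/v_s<1.285 .\label{ratio}
\end{equation}
For comparison, the linear fit to the DMRG data gives $\Gamma_{\rm d}/\Gamma_{\rm m}\approx1.25$ at critical frustration \cite{uhrig99}. That value refers to fits of the whole profile, so exact agreement is not expected.

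We now turn to fields $M\ll h\ll J$, for any $\epsilon$. Here $q\simeq h$, and we write $D+iN=e^{iqx}\sum_nz_ne^{inQx}$ with $Q=2q$. The third harmonics of $D$ and $N$ are $z_1\pm z_{-2}$. In the frame that rotates with $e^{iqx}$, the mean field is, to leading order,
\[
w_0+w_{-1}e^{-iQx},\quad w_0=G(1-\tfrac\epsilon2)z_0,\quad w_{-1}=\tfrac\epsilon2Gz_0 .
\]
The static part defines a sine-Gordon model. Since $z_0\propto w_0^{1/3}$, self-consistency gives $w_0=\mu(1-\epsilon/2)^{3/2}$. The oscillating part is a perturbation, and each power of it carries a factor $(M/Q)^{3/2}$ in the short-distance expansion. In linear order $z_{\pm1}=\frac12(\chi_{\rm c}\mp\chi_{\rm s})w_{-1}$, with the susceptibilities evaluated at coupling $w_0$. In particular $z_{-1}/z_0=O(M/Q)$, and the feedback of all the harmonics through (\ref{sc}) is of this relative order.

The difference $\chi_{\rm c}-\chi_{\rm s}$ is the transform of $\langle e^{i\beta\phi(r)}e^{i\beta\phi(0)}\rangle$. Its leading short-distance term follows from the operator product expansion \cite{zam91} with one insertion of $\frac12w_0e^{-i\beta\phi}$:
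\[
\frac{w_0z_0}{2}\int^{1/M}\frac{r\,d^2r'}{|\mathbf r'|\,|\mathbf r'-\mathbf r|}
=\pi w_0z_0\,r\Big[\ln\frac1{Mr}+O(1)\Big].
\]
The expectation value of $e^{2i\beta\phi}$ has the same dimension and affects only the $O(1)$ term. The two-dimensional transform of $r$ is $-2\pi/Q^3$, so
\[
z_1/z_0\simeq-\pi^2w_0w_{-1}Q^{-3}\ln(Q/M).
\]
The leading part of $z_{-2}$ comes from fusing $e^{i\beta\phi}$ with two insertions of $w_{-1}e^{-i\beta\phi}$, and is $O(w_{-1}^2z_0/Q^3)$. It has no logarithm, because no other term of the expansion has the same dimension. Our third result is therefore
\begin{equation}
R_{\rm m,d}=A\,\epsilon\Big(1-\frac\epsilon2\Big)^2\frac{M^3}{h^3}\Big[\ln\frac hM+O(1)\Big],\label{high}
\end{equation}
with $A=\pi^2\mu^2/16M^3=0.0219$. Elliptic functions of fixed width give $R=1/(16q^2\Gamma^2)$. A width extracted with them must therefore grow as $(H/\ln H)^{1/2}$.

For small $\epsilon$, one formula joins (\ref{R}) to (\ref{high}). When $h\gg\Delta$, the oscillating field is weak at any $h/M$. Its real and imaginary parts are $\frac12\epsilon\mu\cos Qx$ and $-\frac12\epsilon\mu\sin Qx$. The self-consistent responses to them are proportional to $C/(1-C)$ and $S/(1-S)$. To first order in $\epsilon$,
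\begin{equation}
R_{\rm m,d}=\frac\epsilon4\Big[\frac1{1-S(4q^2)}-\frac1{1-C(4q^2)}\Big].\label{bridge}
\end{equation}
At large $q$ this reproduces (\ref{high}). At small $q$, Eq.~(\ref{S}) reduces it to $(\Delta^2/16q^2)(1-4\ell^2q^2)$. Equation (\ref{R}) gives the same value, because there $\kappa=\gamma^2/16q^2$ and $\gamma^2=\Delta^2(1+2\ell^2q^2)$. This checks the gradient expansion independently.

These results also measure the error of the Gaussian theory with position-dependent fluctuations \cite{uhrig99b}. In that theory the local squared mass is proportional to $aD$, and $S=M^2/(M^2+y)$. A change of the squared mass alters $\ln D$ by $\frac14\Lambda(y)$ times its relative size, where
\[
\Lambda(y)=\int_0^1\frac{M^2\,dt}{M^2+t(1-t)y}.
\]
Hence $C=\Lambda/(4-\Lambda)$, $\Omega=M$ and $B=1$. This gives $\ell^2=1/2M^2$, nearly twice the exact value (\ref{ell}). It gives $\Gamma_{\rm d}^\infty M/v_s=1.23$, outside the interval (\ref{ratio}). Through (\ref{bridge}) it also gives $H^{-2}\ln H$ in place of $H^{-3}\ln H$.

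For CuGeO$_3$, the relevant gap is the one at $(\frac12,1,\frac12)$, and not the minimum gap at $(0,1,\frac12)$. Taking $\Delta\approx2.6$ meV and $M\approx4.6$ meV from Ref.~\cite{essler97} gives $\eta\approx0.08$. With $g=2.19$, Eq.~(\ref{hc}) then predicts $H_{\rm c}\approx12.7$ T, against the observed 12.5 T. The closeness is partly fortuitous, since $(\Delta/M)^4\approx0.1$.

With $v_s=16.6$ meV$\,\times c$ \cite{ronnow00}, Eq.~(\ref{widths}) gives $\Gamma_{\rm m}\approx7.0c$ and $\Gamma_{\rm d}\approx7.2c$ at 14.5 T. It has the observed ordering of the widths and the slow rise of $\Gamma_{\rm m}$. It does not reproduce their magnitudes, their large ratio, or the drop just above $H_{\rm c}$. At leading order in the quantum corrections, these features require terms that (\ref{H}) omits. Candidates are frustration above its critical value, as proposed in Refs.~\cite{uhrig99,ronnow00}, and dispersion of the elastic coupling.

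In summary, we have treated the spin fluctuations of the continuum spin-Peierls model without the Gaussian approximation. Equations (\ref{profile})--(\ref{widths}) give all three profiles, the incommensurability and both widths, including the exact leading quantum correction near the N\'eel instability. Equation (\ref{ratio}) fixes the structural tail of the one-dimensional model to better than one percent. Equation (\ref{high}) shows that no elliptic profile of fixed width describes the high-field limit.

\end{document}
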